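\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{que}[dfn]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{plan}{Outline of the paper}
\newtheorem*{notation}{Notation}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

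\begin{document}
\title{Stable lattices and the Selmer groups of all symmetric powers in residually reducible $3$-adic Hida deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E/\Q$ be an elliptic curve which has a rational $3$-isogeny and is semistable at $3$. We prove Greenberg's conjecture on the corank of the cyclotomic Selmer group for every symmetric power of $E$ and every Tate twist, and we exhibit a stable lattice with $\mu=0$. It follows that the Bloch--Kato Selmer groups which receive the Abel--Jacobi maps of any given power of $E$ have bounded dimension in the cyclotomic $\Z_3$-tower. We prove the corresponding statements for Hida deformations and calculate the $\lambda$-invariants of all odd symmetric powers. No Euler system for a symmetric power is used.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, $\Q_\infty$ the cyclotomic $\Z_p$-extension of $\Q$, $\Gamma=\Gal(\Q_\infty/\Q)$ and $\Lambda=\Z_p[[\Gamma]]$. Let $V$ be the $p$-adic realization of a pure motive which is ordinary at $p$. Write $F^+V$ for the step of the ordinary filtration carrying the positive Hodge--Tate weights, and $d^-(V)$ for the dimension of the $(-1)$-eigenspace of complex conjugation. Greenberg \cite{Gr89} attaches to each stable lattice $T\subset V$ a Selmer group over $\Q_\infty$. We denote its Pontryagin dual by $X(T)$ (see Definition \ref{sel}). The rank of $X(T)$ depends only on $V$. When $V$ is residually reducible, its $\mu$-invariant may depend on $T$.

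\begin{que}[Greenberg]\label{que}
\begin{enumerate}
\item[(1)] Is the $\Lambda$-rank of $X(T)$ equal to $\max(0,\,d^-(V)-\dim V/F^+V)$? In particular, is $X(T)$ torsion when $V$ is critical?
\item[(2)] Is there a stable lattice $T$ for which the $\mu$-invariant of $X(T)$ is zero?
\end{enumerate}
\end{que}

A positive answer to (1) is predicted by \cite[Conjecture 1]{Gr89}, which extends a conjecture of Mazur. For elliptic curves, a positive answer to (2) is \cite[Conjecture 1.11]{Gr99}. Both questions make sense for Galois deformations \cite{Gr94}. Answering a question of Ochiai, Yan \cite{Y,Y2} determined how the algebraic $p$-adic $L$-function of a residually reducible Hida deformation varies with the lattice, and singled out a minimal lattice. Using work of Bella\"iche--Pollack \cite{BP}, he showed that its function is a unit on the trivial branch under a condition on $U_p$.

For an elliptic curve, (1) is a theorem of Kato \cite{Ka} and Rohrlich \cite{Ro}. Question (2) was answered by Greenberg--Vatsal \cite{GV} for one parity of the isogeny character, by Geng--Zhai \cite{GZ} for $p$ large, and by He--Yan \cite{HY} for the analytic $\mu$-invariant when $p\le 3$. Earlier work at small primes is due to Hachimori \cite{Ha} and Trifkovi\'c \cite{Tr}. Lin--Yin \cite{LY} have announced (2) at all odd Eisenstein primes; we do not use their result.

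Much less is known in higher rank. Euler systems give results for symmetric squares and cubes under large image hypotheses \cite{LZ1,LZ2}. For an odd symmetric power of an elliptic curve, that method needs a non-zero central value in the cyclotomic tower in addition to an Euler system. The method of \cite{GV} treats the residual constituents one at a time, and fails for $\Sym^n$ with $n\ge3$: some constituent always has an infinite Selmer group. As far as we know, (1) had not been proved for all symmetric powers of any elliptic curve without complex multiplication.

We answer both questions for all symmetric powers at the Eisenstein prime $3$. From now on $p=3$, and quadratic characters are allowed to be trivial.

\begin{thmA}[Theorem \ref{main}, Corollary \ref{BK}]
Let $E/\Q$ be an elliptic curve with a rational $3$-isogeny, and with good or multiplicative reduction at $3$. Let $T\subset V_3E$ be the minimal lattice of Lemma \ref{lattice}.
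\begin{enumerate}
\item[(1)] Let $n\ge0$, $m\in\Z$, and let $\theta$ be a quadratic character. Put $T'=(\Sym^nT)(m)\otimes\theta$. Then
\[
\rank_\Lambda X(T')=\max\bigl(0,\ d^-(T')-\rank T'/F^+T'\bigr),
\]
and the torsion submodule of $X(T')$ has $\mu$-invariant zero. In particular $X(T')$ is finitely generated over $\Z_3$ for every critical twist.
\item[(2)] Let $L$ be a Galois extension of $3$-power degree of a finite compositum of quadratic fields, for example $L=\Q(E[3^r])$. Let $L_t$ be the layers of its cyclotomic $\Z_3$-extension. For each $n$ and $j$, the dimension of
\[
H^1_g\bigl(L_t,\ H^{2j-1}_{\text{\'et}}(E^n_{\overline\Q},\Q_3(j))\bigr)
\]
is bounded as $t\to\infty$.
\end{enumerate}
\end{thmA}

The Abel--Jacobi map takes values in $H^1_g$ (see \cite[Theorem B]{NN} for the condition at $3$). So the homologically trivial cycles on $E^n$ defined over the whole tower span a finite-dimensional space of $3$-adic Abel--Jacobi classes. Part (2) also shows that $H^1_f(\Q,(\Sym^{2m+1}V_3E)(-m)\otimes\chi)=0$ for all but finitely many Dirichlet characters $\chi$ of $3$-power conductor.

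The same proof works in families. Let $\mathcal F$ be a $3$-adic Hida family with coefficient ring $\I$. Condition (Min) of \S3.1 asks for a free stable lattice $\T$ with a prescribed kind of reduction. It holds for the minimal lattice of \cite{Y} if $\I$ has residue field $\F_3$, the residual determinant is cyclotomic, and the ideal of reducibility is proper and principal.

\begin{thmB}[Corollary \ref{hida}]
Assume (Min). Let $n\ge1$, let $\theta$ be a quadratic character, and give $\T_n=\Sym^n\T\otimes\theta$ its critical local condition. Then $X(\T_n)$ is finitely generated over $\I$, and every specialization of $\T_n$ has a cotorsion Selmer group with $\mu=0$. The two-variable algebraic $3$-adic $L$-function of $\T_n$ has no prime factor coming from $\I$, and it divides that of every other stable lattice.
\end{thmB}

Finally we calculate $\lambda$-invariants. Let $S$ be a finite set of places containing $3$, $\infty$ and the ramified primes. Write $\lambda^S$ for the $\lambda$-invariant of the Selmer group with no condition at the primes of $S$ other than $3$. Let $\omega$ be the character of $\Q(\sqrt{-3})$.

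\begin{thmC}[Theorem \ref{lambda}]
With $E$, $T$ and $\theta$ as in Theorem A, we have for all $m\ge0$
\[
\lambda^S\bigl((\Sym^{2m+1}T)(-m)\otimes\theta\bigr)=\Bigl(\Bigl\lfloor\frac m2\Bigr\rfloor+1\Bigr)\lambda^S(T\otimes\theta)+\Bigl\lceil\frac m2\Bigr\rceil\lambda^S(T\otimes\theta\omega).
\]
\end{thmC}

The idea is the following. Up to a twist, all the residual representations above factor through one quotient $S_3$ of $G_\Q$. Modulo finite groups, localization at $3$ is a natural transformation between two exact functors on $\F_3[S_3]$-modules. It is therefore determined by its value on a single projective module of length three. Only two of its coefficients matter. One is non-zero by the theorem of Ferrero--Washington, and the other by the vanishing of $\mu$ in rank two. What remains is a question about polynomials over $\F_3$, settled in Lemma \ref{pade}. The rank two input is not new: it is essentially the theorem of He--Yan combined with Wuthrich's form \cite{Wu} of Kato's divisibility.

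We do not answer Question \ref{que} for $p\ge5$, so the irregular primes of \cite{Y} are not covered. For those primes the proof of Proposition \ref{HY} does not separate the branches, and the projective module has further coefficients which we cannot control.

\begin{plan}
\S2 contains the algebra of lattices and of $S_3$. In \S3 we set up Hida deformations and Selmer groups. Theorems A and B are proved in \S4, and Theorem C in \S5, which ends with an example. The appendix applies the method to the triple product of three elliptic curves.
\end{plan}

\begin{notation}
We fix a decomposition group $D\subset G_\Q$ at $3$. We put $G_S=\Gal(\Q_S/\Q)$, $G_\infty=\Gal(\Q_S/\Q_\infty)$ and $D_\infty=D\cap G_{\Q_\infty}$, and $I_\infty$ is the inertia subgroup of $D_\infty$. The cyclotomic character has Hodge--Tate weight $1$, and its reduction is $\omega$. We write $\Omega=\F_3[[\Gamma]]$, $\K$ for its field of fractions, and $(\cdot)^\vee$ for the Pontryagin dual. If $T$ is free on $x,y$ and $x$ spans $F^+T$, then $\Sym^nT$ is the module of forms of degree $n$ in $x,y$. For $0\le j\le n+1$ we let $F^j\subset\Sym^nT$ be the submodule of forms divisible by $x^j$. The quotient by $F^j$ has rank $j$.
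\end{notation}

\section{Stable lattices and representations of $S_3$}

\begin{dfn}\label{min}
A representation $\bar\rho$ of $G_\Q$ on a plane over $\F_3$ is \emph{minimal} if there is a non-split exact sequence
\[
0\to\F_3(\varphi)\to\bar\rho\to\F_3(\varphi\omega)\to0
\]
which splits over $D$, with $\varphi$ unramified at $3$. We let $F^+\bar\rho$ be the line on which $D$ acts by $\varphi\omega$.
\end{dfn}

\begin{lem}\label{lattice}
Let $E$ be as in Theorem A. Up to homothety, $V_3E$ has exactly one stable lattice $T$ such that the line $F^+T/3F^+T$ is not $G_\Q$-stable in $T/3T$. Its reduction is minimal. We call $T$ the \emph{minimal lattice}.
\end{lem}

\begin{proof}
Since $E[3]$ is reducible, $E$ is not supersingular at $3$. So the constituents of $E[3]$ are $\varphi$ and $\varphi\omega$ with $\varphi$ unramified at $3$. In the reduction of any stable lattice, the image of $F^+$ is the only line on which $D$ acts by $\varphi\omega$. The condition on $T$ therefore says that $T/3T$ has no subrepresentation $\varphi\omega$, or equivalently that it is minimal. Such a lattice exists by Ribet's lemma \cite[Proposition 2.1]{Ri}, since $V_3E$ is irreducible.

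Suppose that $T$ and $T'$ are two such lattices which are not homothetic. We may assume that $T'\subset T$ and that $T/T'$ is cyclic of order $3^a>1$. Its constituents are all $\varphi\omega$, the only simple quotient of $T$. Multiplication by $3$ embeds $(T/T')[3]$ in $T'/3T'$, which is a contradiction.
\end{proof}

Let $\bar\rho$ be minimal. Choose $x$ spanning $F^+\bar\rho$ and $y$ spanning the stable line. The image of $G_\Q$ in the automorphisms of $M_1=\bar\rho\otimes\varphi$ is the group $S_3=\langle\sigma,\tau\rangle$, where
\[
\sigma x=x+y,\qquad\tau x=-x,\qquad\sigma y=\tau y=y .
\]
The sign character is $\omega$, the image of $D$ is $\langle\tau\rangle$, and complex conjugation maps to a conjugate of $\tau$. Put
\[
N=\sigma-\sigma^{-1}\in\F_3[S_3].
\]
Then $\F_3[\sigma]=\F_3[N]/(N^3)$ and $\tau N=-N\tau$. For an $\F_3[S_3]$-module $M$ and a sign $\epsilon$, let $M^\epsilon$ be the $\epsilon$-eigenspace of $\tau$. Setting $y=1$, we identify $M_n=\Sym^nM_1$ with the polynomials $v(x)$ of degree at most $n$, so that $(\sigma v)(x)=v(x+1)$ and $(\tau v)(x)=v(-x)$.

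\begin{lem}\label{pade}
Let $j\ge\dim M_n^\epsilon$ and $v\in M_n^\epsilon$. If $v$ and $Nv$ are divisible by $x^j$, then $v=0$.
\end{lem}

\begin{proof}
Put $w=(\sigma+\sigma^{-1}-1)v$. Since $\sigma^3=1$, we have
\[
\sigma w=v-Nv,\qquad\sigma^{-1}w=v+Nv .
\]
Both are divisible by $x^j$. Hence $w$ is divisible by $(x-1)^j(x+1)^j$. If $d=\dim M_n^\epsilon$, the monomials in $M_n^\epsilon$ have degree at most $2d-1$. Thus $\deg w\le\deg v<2j$, and $w=0$. The element $\sigma+\sigma^{-1}-1$ has augmentation $1$, so it is a unit of the local ring $\F_3[\sigma]$. Hence $v=0$.
\end{proof}

\section{Hida deformation and Selmer group}

\subsection{Hida deformation}

Let $R$ be a complete Noetherian local ring with maximal ideal $\m$ and finite residue field $k$ of characteristic $3$. Let $T$ be a free $R$-module of rank two with a continuous action of $G_S$, and let $F^+T$ be a $D$-stable direct summand of rank one. We consider the following condition.
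\begin{list}{}{}
\item[(Min)] There is a minimal $\bar\rho$ and an isomorphism $T/\m T\cong\bar\rho\otimes_{\F_3}k$ taking the image of $F^+T$ to $F^+\bar\rho\otimes k$.
\end{list}
It holds for the lattice of Lemma \ref{lattice}. By Ribet's lemma it also holds for some lattice of any residually reducible ordinary newform on $\Gamma_0(M)$, of any weight, whose residue field is $\F_3$.

Now let $\mathcal F$ be a cuspidal Hida family whose coefficient ring $\I$ is a normal local domain. Let $\mathbb V_{\mathcal F}$ be its Galois representation, normalized so that $\mathbb V_{\mathcal F}/F^+\mathbb V_{\mathcal F}$ is unramified (see \cite[\S3.1]{Y}).

\begin{lem}
Suppose that $\I$ has residue field $\F_3$, that the residual representation is reducible with determinant $\omega$, and that the ideal of reducibility $J$ is principal. Then $\mathbb V_{\mathcal F}$ has a free stable lattice satisfying (Min).
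\end{lem}

\begin{proof}
Choose $g_0$ in the inertia group at $3$ with $\omega(g_0)=-1$. Let $x\in F^+\mathbb V_{\mathcal F}$ and $y$ be a basis of eigenvectors for $g_0$. Write $gx=a(g)x+b(g)y$ and $gy=c(g)x+d(g)y$. Let $B$ and $C$ be the fractional ideals generated by the values of $b$ and of $c$. Then $a$ and $d$ take values in $\I$, and $J=BC\neq0$ (see \cite[proof of Proposition 2.1]{Y}).

As $J$ is principal, $B$ is invertible, hence principal. After rescaling $y$ we have $B=\I$ and $C=J\subset\m$, so $\I x\oplus\I y$ is stable. The only $g_0$-stable lines of its reduction are spanned by $x$ and by $y$. The second is $G_\Q$-stable and the first is not. Thus the reduction is minimal.
\end{proof}

\subsection{Selmer groups for Galois deformations}

\begin{dfn}\label{sel}
Let $T$ be a finitely generated $R$-module with a continuous action of $G_S$ and a $D$-stable submodule $F^+T$. Put $A=T\otimes_RR^\vee$, and let $F^+A$ be the image of $F^+T\otimes_RR^\vee$. We define
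\[
\Sel(T)=\Ker\Bigl[H^1(G_\infty,A)\to H^1(I_\infty,A/F^+A)\times\prod_{w\nmid3}H^1(I_w,A)\Bigr]
\]
and $X(T)=\Sel(T)^\vee$. Here $w$ runs over the finitely many primes of $\Q_\infty$ above $S$ which do not divide $3$. Omitting the product gives the group $\Sel^S(T)$.
\end{dfn}

For a finite-dimensional $\F_3[G_S]$-module $M$ and a finite-dimensional $\F_3[D]$-module $M'$ we put
\[
\HH(M)=\Hom_\Omega\bigl(H^1(G_\infty,M)^\vee,\K\bigr),\qquad
\HH_3(M')=\Hom_\Omega\bigl(H^1(D_\infty,M')^\vee,\K\bigr).
\]
These are covariant functors to $\K$-vector spaces. They record the cohomology modulo finite groups. For a $D$-stable subspace $F\subset M$ we put
\[
s(M,F)=\dim_\K\Ker\bigl[\HH(M)\to\HH_3(M/F)\bigr].
\]
The groups $H^1(I_w,M)$ with $w\nmid3$ are finite, so $\HH(M)$ does not change when $S$ is enlarged. We write $s(M)$ when $F$ is understood.

\begin{prp}\label{known}
\begin{enumerate}
\item[(1)] The functor $\HH_3$ is exact, and $\dim\HH_3(M')=\dim M'$.
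\item[(2)] On modules $M$ whose constituents are quadratic characters, $\HH$ is exact, $\dim\HH(M)=d^-(M)$, and $H^2(G_\infty,M)$ is finite.
\item[(3)] For an odd quadratic character $\theta$, the map $\HH(\theta)\to\HH_3(\theta)$ is bijective.
\end{enumerate}
\end{prp}

\begin{proof}
These facts are well known (compare \cite{GV,CS}). We have $H^2(D_\infty,M')=0$, so (1) follows from the local Euler characteristic formula. The global formula says that the $\Omega$-coranks of $H^1(G_\infty,M)$ and $H^2(G_\infty,M)$ differ by $d^-(M)$. For both formulas see \cite[\S4]{Gr06}.

If $\theta$ is even, $H^1(G_\infty,\theta)$ is finite by Ferrero--Washington \cite{FW} and Kummer duality (see \cite[Lemma 5.9]{Gr99}). Let $\theta$ be odd. A subgroup of finite index in the kernel of $H^1(G_\infty,\theta)\to H^1(D_\infty,\theta)$ consists of classes unramified at all finite primes. These inject into the homomorphisms from the unramified Iwasawa module of the field of $\theta$ to $\F_3$, a finite group by \cite{FW}. So the map in (3) is injective. Its source is non-zero by the global formula, so it is bijective. In both cases the global formula now shows that $H^2(G_\infty,\theta)$ is finite. This gives (2).
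\end{proof}

Suppose $0\to M'\to M\to M''\to0$ is exact, and give $M'$ and $M''$ the subspaces induced by $F$. Since $\HH_3$ is exact, a diagram chase gives
\begin{equation}\label{subadd}
s(M)\le s(M')+s(M'').
\end{equation}

The next lemma is a standard control statement (compare \cite{GV,We}).

\begin{lem}\label{control}
Let $T$ be free over $R$, with $F^+T$ a direct summand. Suppose that the reduction of $(T,F^+T)$ is $(M\otimes k,F\otimes k)$. Then $X(T)/\m X(T)$ is finitely generated over $k[[\Gamma]]$, of rank $s(M,F)$.
\end{lem}

\begin{proof}
Let a profinite group $G$ act on a cofinitely generated $R$-module $B$. We claim that $H^1(G,B[\m])\to H^1(G,B)[\m]$ has finite kernel and cokernel. Generators of $\m$ give an embedding of $B'=B/B[\m]$ in some $B^d$. The kernel is a quotient of $H^0(G,B')$. The cokernel embeds in the kernel of $H^1(G,B')\to H^1(G,B^d)$, which is a quotient of $H^0(G,B^d/B')$. So both are cofinitely generated and killed by $\m$, hence finite.

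Apply this to each term in Definition \ref{sel}, with $A[\m]\cong M\otimes k$. The groups $H^1(I_w,M)$ are finite, and so is the kernel of $H^1(D_\infty,M/F)\to H^1(I_\infty,M/F)$. Hence $\Sel(T)[\m]$ agrees, up to finite groups, with the kernel of $H^1(G_\infty,M\otimes k)\to H^1(D_\infty,(M/F)\otimes k)$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Statement of the main result}

\begin{thm}\label{main}
Let $T$ satisfy (Min) over $R$. Let $\eta:G_S\to R^\times$ be a continuous character whose reduction is quadratic. For $n\ge0$ and $0\le j\le n+1$, put $T'=\Sym^nT\otimes\eta$, $F^+T'=F^j\otimes\eta$ and $r=\max(0,d^-(T')-j)$.
\begin{enumerate}
\item[(1)] The $k[[\Gamma]]$-module $X(T')/\m X(T')$ has rank $r$.
\item[(2)] If $r=0$, then $X(T')$ is finitely generated over $R$.
\item[(3)] If $R$ is the ring of integers of a finite extension of $\Q_3$, then $X(T')$ has rank $r$ over $R[[\Gamma]]$, and its torsion submodule has $\mu$-invariant zero.
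\end{enumerate}
\end{thm}

Theorem A(1) is assertion (3) with $R=\Z_3$, where $\eta$ is $\theta$ times the $m$-th power of the cyclotomic character.

\subsection{Preparation for the proof of Theorem \ref{main}}

We first treat rank two. We use the following published results.
\begin{enumerate}
\item[(a)] (Vaserstein \cite{Va}, Liehl \cite{Li}.) Let $N_0$ be a positive integer prime to $3$. The group of matrices in $\mathrm{SL}_2(\Z[1/3])$ which are upper unipotent modulo $N_0$ is generated by the matrices $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\N_0b&1\end{smallmatrix}\right)$ with $b\in\Z[1/3]$.
\item[(b)] (Stevens \cite[Theorem 1.6]{St}.) Let $f$ be the newform of an elliptic curve of conductor $N_0$, and $E_1$ the $X_1(N_0)$-optimal curve in its isogeny class. The N\'eron lattice of $E_1$ is a non-zero integer multiple of the lattice of periods of $2\pi if(z)dz$ on $X_1(N_0)$.
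\item[(c)] (Kato \cite{Ka}, Wuthrich \cite[Theorem 16]{Wu}.) Let $E/\Q$ have good ordinary reduction at an odd prime $p$, with $E[p]$ reducible. The dual of the Selmer group of $E$ over $\Q(\mu_{p^\infty})$ is torsion. Its characteristic ideal divides the $p$-adic $L$-function of $E$, normalized by the N\'eron periods, in $\Z_p[[\Gal(\Q(\mu_{p^\infty})/\Q)]]$.
\end{enumerate}

For the even branch, the next statement is due to He--Yan \cite[Theorem 1.12]{HY}. We need both branches, so we give a proof, in the style of Ihara's lemma.

\begin{prp}\label{HY}
Suppose that the curve $E_1$ of (b) has good ordinary reduction at $3$. Then neither branch of its $3$-adic $L$-function lies in $3\Lambda$.
\end{prp}

\begin{proof}
Fix a sign, and let $\Omega^\pm_{E_1}$ be the corresponding N\'eron period. For $r\in\mathbb P^1(\Q)$ put
\[
[r]=\frac{2\pi i}{\Omega^\pm_{E_1}}\Bigl(\int_{i\infty}^rf(z)dz\pm\int_{i\infty}^{-r}f(z)dz\Bigr)\in\Q .
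\]
The differences $[r]-[r']$ are invariant under $\Gamma_0(N_0)$. By (b), there is $\gamma\in\Gamma_1(N_0)$ with $[\gamma\infty]\notin3\Z_3$.

Let $\alpha$ be the unit root of $X^2-a_3(f)X+3$. The branch of the chosen sign comes from the measure
\[
\nu(a+3^n\Z_3)=\alpha^{-n}[a/3^n]-\alpha^{-n-1}[a/3^{n-1}]\qquad(n\ge1,\ 3\nmid a)
\]
on $\Z_3^\times=\{\pm1\}\times(1+3\Z_3)$. Since $\nu(-U)=\pm\nu(U)$, the branch is the restriction of $\nu$ to $1+3\Z_3$, up to a unit.

Suppose that it lies in $3\Lambda$. Then all values of $\nu$ lie in $3\Z_3$. From here on we calculate in $\Q_3/3\Z_3$. By induction, $[a/3^n]=\alpha^{-n}[0]$ for every reduced fraction $a/3^n$. The Hecke relation $a_3(f)[0]=2[0]+[1/3]+[2/3]$ and the identity $a_3(f)=\alpha+3\alpha^{-1}$ give $(\alpha^{-1}-1)^2[0]=0$. With $\delta=(\alpha^{-1}-1)[0]$ we obtain
\begin{equation}\label{linear}
[a/3^n]=[0]+n\delta .
\end{equation}

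For a unimodular vector $v\in\Z[1/3]^2$, let $e(v)$ be the integer such that $3^{e(v)}v$ is primitive in $\Z^2$. Write $[v]$ for the value at the corresponding cusp. Let $g$ be an element of the group in (a), with columns $v$ and $w$. Choose $\gamma_0\in\Gamma_0(N_0)$ with first column $3^{e(v)}v$. Comparing determinants, $\gamma_0^{-1}3^{e(w)}w$ is a primitive vector with second entry $3^{e(v)+e(w)}$. So \eqref{linear} gives $[w]-[v]=[0]+(e(v)+e(w))\delta$, that is,
\[
[v]+e(v)\delta=[w]-[0]-e(w)\delta .
\]
Regard this quantity as a function of $g$. The left side shows that it is right invariant under the upper unipotent generators in (a). The right side shows the same for the lower ones. So it is constant, and its value at the identity is $0$. Hence $[\gamma\infty]=0$ in $\Q_3/3\Z_3$ for all $\gamma\in\Gamma_1(N_0)$, a contradiction.
\end{proof}

\begin{prp}\label{ranktwo}
Let $\bar\rho$ be minimal and $\theta$ a quadratic character. Then $s(\bar\rho\otimes\theta,F^+\bar\rho\otimes\theta)=0$.
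\end{prp}

\begin{proof}
Twisting by a quadratic character unramified at $3$ preserves minimality. So we may assume $\theta\in\{1,\omega\}$.

We first realize $\bar\rho$ by an elliptic curve with good reduction at $3$ (compare \cite{RS}). Since $\det\bar\rho=\omega$, there is a twist of $X(3)$ over $\Q$ which classifies generalized elliptic curves with a symplectic isomorphism $E[3]\cong\bar\rho$. It has genus zero and its Hodge bundle has degree one, so it is $\mathbb P^1_\Q$. Take an elliptic curve over $\F_3$ with trace of Frobenius $\varphi(3)=\pm1$. Its canonical lift has $3$-torsion $(\varphi\oplus\varphi\omega)|_D\cong\bar\rho|_D$. Rescaling one summand makes the isomorphism symplectic, so we get a $\Q_3$-point. Good ordinary reduction is an open condition and $\mathbb P^1(\Q)$ is dense in $\mathbb P^1(\Q_3)$. Hence there is $E/\Q$, good ordinary at $3$, with $E[3]\cong\bar\rho$.

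Let $E_1$ be the curve of (b) isogenous to $E$. By (c) and Proposition \ref{HY}, its dual Selmer group over $\Q(\mu_{3^\infty})$ is finitely generated over $\Z_3$. The classical local conditions agree with those of Definition \ref{sel} up to cofinitely generated $\Z_3$-modules \cite[\S2]{Gr99}. So Lemma \ref{control} gives $s(E_1[3])=s(E_1[3]\otimes\omega)=0$.

If $F^+E_1[3]$ were $G_\Q$-stable, either it or its twist by $\omega$ would be an odd character. By Proposition \ref{known}(2), one of these two numbers would then be positive. So $T_3E_1$ and $T_3E$ are both minimal lattices, and $E_1[3]\cong\bar\rho$ by Lemma \ref{lattice}.
\end{proof}

\subsection{Proof of Theorem \ref{main} and its corollaries}

Fix a minimal $\bar\rho$, and regard $\F_3[S_3]$-modules as Galois modules as in \S2. The following formula is the central step.

\begin{prp}\label{key}
Let $M$ be a finite-dimensional $\F_3[S_3]$-module and $F\subset M$ a $\tau$-stable subspace. Let $\theta$ be a quadratic character and $\epsilon=-\theta(-1)$. Then
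\[
s(M\otimes\theta,F\otimes\theta)=\dim_{\F_3}\{v\in M^\epsilon\mid v\in F\text{ and }Nv\in F\}.
\]
\end{prp}

\begin{proof}
Let $\F_3^\pm$ be the simple module on which $\tau$ acts by $\pm1$. By the choice of $\epsilon$, the character $\F_3^\epsilon\otimes\theta$ is odd and $\F_3^{-\epsilon}\otimes\theta$ is even. Let $P$ be the module induced from the character $\epsilon$ of $\langle\tau\rangle$, with generator $e$. Then $P^\epsilon$ has basis $e,N^2e$, and $P^{-\epsilon}$ has basis $Ne$. Each $v\in M^\epsilon$ defines a homomorphism $\pi_v:P\to M$ with $\pi_v(e)=v$.

By Proposition \ref{known}(2) we can choose $u\in\HH(P\otimes\theta)$ with non-zero image in $\HH((P/NP)\otimes\theta)$. Define a $\K$-linear map
\[
\beta_M:M^\epsilon\otimes\K\to\HH(M\otimes\theta),\qquad v\mapsto(\pi_v)_*u .
\]
It is natural in $M$, and both sides are exact functors. For $M=\F_3^\epsilon$ it is a non-zero map of lines. For $M=\F_3^{-\epsilon}$ both sides vanish. By induction on the length, $\beta_M$ is bijective for every $M$.

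Choose bases $h$ of $\HH_3(\F_3^\epsilon\otimes\theta)$ and $h'$ of $\HH_3(\F_3^{-\epsilon}\otimes\theta)$. The group $D$ acts through $\langle\tau\rangle$. So for any $\F_3[\tau]$-module $M'$ we have, naturally in $M'$,
\[
\HH_3(M'\otimes\theta)=(M'^{\,\epsilon}\otimes\K h)\oplus(M'^{\,-\epsilon}\otimes\K h').
\]
In particular there are $a,b,c\in\K$ with
\[
\mathrm{loc}(u)=(a+cN^2)e\otimes h+bNe\otimes h' .
\]
Projecting to $P/NP$ gives $a\ne0$, by Proposition \ref{known}(3). The module $P/N^2P$ with the line $\F_3e$ is isomorphic to $M_1$ or $M_1\otimes\omega$ with the line $\F_3x$. The image of $u$ in $\HH((P/N^2P)\otimes\theta)$ is non-zero, and its localization modulo that line is $bNe\otimes h'$. So $b\neq0$ by Proposition \ref{ranktwo}.

For $v\in M^\epsilon\otimes\K$ put $w=(1+a^{-1}cN^2)v$. This is a unipotent change of variable, and $Nw=Nv$. By naturality,
\begin{equation}\label{loc}
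\mathrm{loc}(\beta_M(v))=a\,w\otimes h+b\,Nw\otimes h' .
\end{equation}
As $ab\ne0$, this vanishes in $\HH_3((M/F)\otimes\theta)$ exactly when $w$ and $Nw$ lie in $F\otimes\K$. These are linear conditions defined over $\F_3$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The reduction of $T'$ is $M_n\otimes\theta\otimes k$ with $\theta=\varphi^n\bar\eta$. Put $\epsilon=-\theta(-1)$ and $d=\dim M_n^\epsilon$, so that $d=d^-(T')$. Let $s_j=s(M_n\otimes\theta,F^j\otimes\theta)$. Proposition \ref{key} and Lemma \ref{pade} give $s_j=0$ for $j\ge d$. Proposition \ref{known} gives $s_0=d$ and $0\le s_j-s_{j+1}\le1$. Therefore $s_j=\max(0,d-j)=r$, and (1) follows from Lemma \ref{control}. Assertion (2) follows by Nakayama's lemma for compact modules.

In (3), the $R[[\Gamma]]$-corank of $H^1(G_\infty,A)$ is at least $d$, that of $H^1(D_\infty,A/F^+A)$ is $j$, and the other local groups are cotorsion \cite[Propositions 1--3]{Gr89}. So $X(T')$ has rank at least $r$. By the structure theorem, the rank in (1) is the rank of $X(T')$ plus the number of elementary summands of its torsion which contribute to $\mu$. Hence the rank is $r$ and there is no such summand.
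\end{proof}

\begin{cor}\label{hida}
Let $\T$ be a free stable lattice of $\mathbb V_{\mathcal F}$ satisfying (Min). Put $\T_n=\Sym^n\T\otimes\theta$ and $F^+\T_n=F^j\otimes\theta$ with $j=d^-(\T_n)$.
\begin{enumerate}
\item[(1)] $X(\T_n)$ is finitely generated over $\I$. For every local homomorphism from $\I$ to the ring of integers $\mathcal O$ of a finite extension of $\Q_3$, $X(\T_n\otimes_\I\mathcal O)$ is finitely generated over $\mathcal O$.
\item[(2)] Let $\T'$ be any stable lattice of $\Sym^n\mathbb V_{\mathcal F}\otimes\theta$, with the induced local condition. Then $X(\T')$ is torsion over $\I[[\Gamma]]$. Deleting the primes $\mathfrak p\I[[\Gamma]]$ from its characteristic divisor, where $\mathfrak p$ has height one in $\I$, gives the characteristic divisor of $X(\T_n)$.
\end{enumerate}
\end{cor}

\begin{proof}
Assertion (1) is Theorem \ref{main}(2). For (2) we may assume $z\T_n\subset\T'\subset\T_n$ with $0\neq z\in\I$. Then $X(\T')[1/z]\cong X(\T_n)[1/z]$. So $X(\T')$ is torsion, and the two divisors differ only at primes $\mathfrak p\I[[\Gamma]]$. By (1), $X(\T_n)$ is killed by a monic polynomial over $\I$ in a generator of $\Gamma$. Such an element lies in no $\mathfrak p\I[[\Gamma]]$.
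\end{proof}

\begin{cor}\label{BK}
Let $E$ and $L$ be as in Theorem A, and $V=(\Sym^{2m+1}V_3E)(-m)$. Then $\dim H^1_g(L_t,V)$ is bounded in $t$.
\end{cor}

By the K\"unneth and Clebsch--Gordan formulas, $H^{2j-1}_{\text{\'et}}(E^n_{\overline\Q},\Q_3(j))$ is a direct sum of such representations. So this gives Theorem A(2).

\begin{proof}
Let $T'=(\Sym^{2m+1}T)(-m)$, with reduction $(M,F)$. Here $j=m+1$, and every quadratic twist of $M$ has $d^-=m+1$. Hence $s(M\otimes\theta)=0$ for all quadratic $\theta$. Enlarge $S$ so that $L\subset\Q_S$, and let $W$ be induced to $G_\Q$ from the trivial module $\F_3$ of $G_L$. The constituents of $W$ are quadratic characters, so $s(M\otimes W,F\otimes W)=0$ by \eqref{subadd}. By Shapiro's lemma the group
\[
\mathcal S_t=\Ker\Bigl[H^1(\Q_S/L_t,M)\to\bigoplus_{w\mid3}H^1(L_{t,w},M/F)\Bigr]
\]
is finite for $t=\infty$. The kernel of $\mathcal S_t\to\mathcal S_\infty$ has dimension at most $\dim M$. So $\dim\mathcal S_t$ is bounded.

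Let $\ell$ be the map from $H^1(\Q_S/L_t,T')$ to $Y=\bigoplus_{w\mid3}H^1(L_{t,w},T'/F^+T')$. For any map of finitely generated $\Z_3$-modules we have
\[
\rank\Ker\ell\le\dim\Ker(\ell\otimes\F_3)+\dim Y[3].
\]
Here $\Ker(\ell\otimes\F_3)$ embeds in $\mathcal S_t$, and $Y[3]$ is a quotient of $\bigoplus_wH^0(L_{t,w},M/F)$. The number of primes $w\mid3$ is bounded, so $\rank\Ker\ell$ is bounded.

Finally, $\ell\otimes\Q_3$ maps $H^1_g(L_t,V)$ into $\bigoplus_wH^1_g(L_{t,w},V/F^+V)$. Since $V/F^+V$ has no positive Hodge--Tate weight, each summand has dimension at most $2(m+1)$ by \cite[Proposition 3.8 and Corollary 3.8.4]{BK}.
\end{proof}

\section{A calculation of the $\lambda$-invariants}

We keep $\bar\rho$, $\theta$ and $\epsilon$ as in Proposition \ref{key}, and we fix $S$. For a Galois module $B$ with a $D$-stable submodule $F$, let $Z(B,F)$ be the mapping fibre of
\[
R\Gamma(G_\infty,B)\to R\Gamma(D_\infty,B/F).
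\]
Call a pair $(M,F)$ as in Proposition \ref{key} \emph{non-degenerate} if the map $\HH(M\otimes\theta)\to\HH_3((M/F)\otimes\theta)$ is bijective. Then $Z(M\otimes\theta,F\otimes\theta)$ has finite cohomology groups $H^i$, and we put
\[
\chi(M,F)=\sum_i(-1)^{i+1}\dim_{\F_3}H^i .
\]

\begin{prp}\label{euler}
For non-degenerate pairs, $\chi(M,F)$ depends only on the $\F_3[\tau]$-modules $F$ and $M/F$.
\end{prp}

\begin{proof}
Let $\varpi$ be a uniformizer of $\Omega$. Consider a bounded complex $C$ of discrete $\Omega$-modules whose cohomology is cofinitely generated, and finite outside degree one. Put
\[
\mathcal L(C)=\varpi^{\,l}\textstyle\bigwedge^{\mathrm{top}}\Hom_\Omega(H^1(C)^\vee,\Omega),\qquad
l=\sum_i(-1)^{i+1}\,\mathrm{length}\,(H^i(C)^\vee)_{\mathrm{tors}} .
\]
This is a lattice in $\bigwedge^{\mathrm{top}}\Hom_\Omega(H^1(C)^\vee,\K)$, namely the inverse determinant of the perfect complex $R\Hom_\Omega(C^\vee,\Omega)$. It is multiplicative in exact triangles \cite{KM}. In particular localization carries $\mathcal L(R\Gamma(G_\infty,M\otimes\theta))$ onto $\varpi^{\chi(M,F)}\mathcal L(R\Gamma(D_\infty,(M/F)\otimes\theta))$.

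Apply $\beta_M$ to an $\F_3$-basis of $M^\epsilon$ and take the exterior product. The global lattice is generated by $\varpi^{g(M)}$ times this element, for some integer $g(M)$. Since $\beta$ is natural, $g$ is additive in exact sequences. So it depends only on $\dim M^+$ and $\dim M^-$. In the same way, eigenbases of $M/F$ together with $h$ and $h'$ define an integer $g'(M/F)$ for the local lattice, which depends only on $\dim(M/F)^\pm$.

By \eqref{loc}, localization is the composite of a unipotent map, a bijection defined over $\F_3$, and multiplication by $a$ and $b$ on the two eigenspaces of $M/F$. Therefore
\[
\chi(M,F)=g(M)-g'(M/F)+\dim(M/F)^{\epsilon}\cdot\ord a+\dim(M/F)^{-\epsilon}\cdot\ord b .\qedhere
\]
\end{proof}

\begin{thm}\label{lambda}
Let $E$ and $T$ be as in Theorem A, and let $\psi$ be a quadratic character. Put $m_0=\lfloor m/2\rfloor+1$ and $m_1=\lceil m/2\rceil$. Then
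\[
\lambda^S\bigl((\Sym^{2m+1}T)(-m)\otimes\psi\bigr)=m_0\,\lambda^S(T\otimes\psi)+m_1\,\lambda^S(T\otimes\psi\omega).
\]
\end{thm}

\begin{proof}
Put $T'=(\Sym^{2m+1}T)(-m)\otimes\psi$ and $A=T'\otimes\Q_3/\Z_3$. Take $\theta=\varphi\psi$. The reduction of $T'$ is the twist by $\theta$ of $(M,F)=(M_{2m+1}\otimes\omega^m,F^{m+1}\otimes\omega^m)$. This pair is non-degenerate: localization is injective by \S4.3, and both sides have dimension $m+1$.

We first show that $\lambda^S(T')=\chi(M,F)$. Multiplication by $3$ on $Z(A,F^+A)$ shows that
\[
\chi(M,F)=\sum_i(-1)^{i+1}\operatorname{corank}_{\Z_3}H^i(Z(A,F^+A)).
\]
We examine the long exact sequence of this fibre.
\begin{itemize}
\item The group $H^0(G_\infty,A)$ is finite. Indeed $T'\otimes\Q_3$ is pure of weight $-1$, while a Hodge--Tate character of $\Gamma$ has even weight. The same holds for the Tate dual.
\item The group $H^2(G_\infty,A)$ is $\Lambda$-cofree \cite[Proposition 4]{Gr89}, and its $3$-torsion is finite by Proposition \ref{known}(2). So it vanishes.
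\item The unramified part of $H^1(D_\infty,A/F^+A)$ has the same corank as $H^0(D_\infty,A/F^+A)$. They are the cokernel and the kernel of $\mathrm{Frob}-1$ on the inertia invariants.
\item The group $H^1(G_\infty,A)$ surjects onto $H^1(D_\infty,A/F^+A)$ modulo its unramified part, with kernel $\Sel^S(T')$. This is \cite[Proposition 2.1]{GV}, which gives surjectivity of the global-to-local map when the Selmer group is cotorsion and the Tate dual has finite invariants.
\end{itemize}
Hence the alternating sum equals $\lambda^S(T')$.

Now compare $(M,F)$ with $M_1^{m_0}\oplus(M_1\otimes\omega)^{m_1}$, equipped with the sum of the lines spanned by $x$. This pair is also non-degenerate. On the monomial $x^i$ of $M$, the element $\tau$ acts by $(-1)^{i+m}$. So for both pairs the eigenvalues $+1,-1$ of $\tau$ have multiplicities $m_0,m_1$ on the quotient, and $m_1,m_0$ on the subspace. By Proposition \ref{euler} the two pairs have the same $\chi$. We conclude by the first part of the proof, applied also with $m=0$ to $\psi$ and $\psi\omega$.
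\end{proof}

We end with an example. Theorems A and C apply to every curve $y^2+axy+by=x^3$ with $a,b\in\Z$, $b\neq0$ and $3\nmid a$. Consider
\[
E:\ y^2+y=x^3+x^2+x,
\]
of conductor $19$ and discriminant $-19$. The point $(0,0)$ has order $3$ and the discriminant is not a cube, so $T=T_3E$ is the minimal lattice. Take $S=\{3,19,\infty\}$. The curve has split multiplicative reduction at $19$, and $\Q_\infty$ has three primes above $19$. By \cite[Corollary 2.3 and Proposition 2.4]{GV}, $\lambda^S=\lambda+3$ for each of the three representations in Theorem \ref{lambda} with $\psi=1$. The usual rank two formulas (\cite[Theorem 4.1]{Gr99} and \cite[\S2]{GV}) give $\lambda(T)=0$ and $\lambda(T\otimes\omega)=1$. So for every $m\ge0$ the module $X((\Sym^{2m+1}T)(-m))$ is torsion, with
\[
\mu=0,\qquad\lambda=\lceil7m/2\rceil .
\]

\appendix
\section{The triple product of three elliptic curves}

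The method also applies to some representations whose residual image is larger than $S_3$. Let $E_1,E_2,E_3$ now be any three curves as in Theorem A, with minimal lattices $T_i$ and unramified characters $\varphi_i$.

\begin{prp}
Let $\theta$ be a quadratic character such that $\psi=\theta\varphi_1\varphi_2\varphi_3$ is even. Put $T'=(T_1\otimes T_2\otimes T_3)(-1)\otimes\theta$. Then $X(T')$ is finitely generated over $\Z_3$.
\end{prp}

This applies with $\theta=1$ when each curve has a rational point of order $3$.

\begin{proof}
Choose bases $x_i,y_i$ of $(T_i/3T_i)\otimes\varphi_i$ as in \S2. Thus $gx_i=\omega(g)x_i+b_i(g)y_i$, and $b_i$ vanishes on $D$. Let $W_a\subset T'/3T'$ be the span of the basis tensors with at most $a$ factors $x_i$. These are Galois submodules, and $F^+$ is spanned by the tensors with at least two such factors. The character $W_0=\psi\omega$ is odd and meets $F^+$ trivially. The character $W_3/W_2=\psi$ is even. Both have $s=0$ by Proposition \ref{known}. By \eqref{subadd} and Lemma \ref{control}, it remains to show that $s(M)=0$ for $M=W_2/W_0$.

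Let $X_k$ be the tensor with $y$ in place $k$ only, and $Y_k$ the tensor with $x$ in place $k$ only. For $\{i,j,k\}=\{1,2,3\}$ the action on $M$ is
\[
gY_k=\psi(g)Y_k,\qquad gX_k=\psi(g)\bigl(\omega(g)X_k+b_i(g)Y_j+b_j(g)Y_i\bigr).
\]
Let $U$ have basis $e,f_1,f_2,f_3$, with $gf_i=\psi(g)f_i$ and $ge=\psi(g)(\omega(g)e+\sum_ib_i(g)f_i)$. Then $\HH(U)$ is a line; let $u$ span it. Write its image in $\HH_3(U/\F_3e)$ as $\sum_iB_if_i\otimes h'$, where $h'$ spans $\HH_3(\psi)$. The quotient of $U$ by $f_j$ and $f_k$ is a quadratic twist of $T_i/3T_i$. So $B_i\neq0$ by Proposition \ref{ranktwo}.

Define $\pi_k:U\to M$ by $e\mapsto X_k$, $f_i\mapsto Y_j$, $f_j\mapsto Y_i$, $f_k\mapsto0$. The three classes $(\pi_k)_*u$ form a basis of $\HH(M)$, as one sees modulo the even submodule spanned by the $Y_i$. Their images in $\HH_3(M/F^+M)$ are $(B_iY_j+B_jY_i)\otimes h'$. These are independent, because
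\[
\det\begin{pmatrix}0&B_3&B_2\\B_3&0&B_1\\B_2&B_1&0\end{pmatrix}=2B_1B_2B_3\ne0 .\qedhere
\]
\end{proof}

\end{document}
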